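\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\disagr}{\mathsf{disagr}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mindisagr}[1]{\textsc{MinDisAgree}$[#1]$}
\newcommand{\maxagr}[1]{\textsc{MaxAgree}$[#1]$}

\title{A Short Spectral Proof of the PTAS for\\ Correlation Clustering with $k$ Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit \emph{correlation clustering} with a fixed number $k$ of
clusters. Each pair among $n$ items is marked as similar or dissimilar,
and the items must be split into at most $k$ clusters so that as few
marks as possible are contradicted. Giotis and Guruswami proved that
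this problem has a polynomial time approximation scheme for every $k$.

In this paper we give a short proof of their theorem. The algorithm
keeps the $O(k/\eps^2)$ eigenvalues of largest absolute value of the
similarity matrix, and then finds the clustering nearest to the
truncated matrix by a subset-sum dynamic program. Two elementary matrix
inequalities show that this clustering is within a factor $1+\eps$ of
optimal. The algorithm is deterministic, takes time
$n^{O(k^2/\eps^2)}$, and is also an approximation scheme for maximizing
agreements.
\end{abstract}

\section{Introduction}

In this work we return to correlation clustering, where items are to be
grouped on the basis of yes-or-no judgments of similarity. The judgments
may be inconsistent with one another, so one looks for the grouping that
overrules the fewest of them.

In the language of graphs, an instance assigns a label $+$ or $-$ to each
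edge of the complete graph on $V=\{1,\dots,n\}$. A \emph{$k$-clustering}
is a partition $(C_1,\dots,C_k)$ of $V$, with empty parts allowed. A $+$
edge joining two parts, or a $-$ edge inside a part, is a
\emph{disagreement}, and every other edge is an \emph{agreement}. The
problem \mindisagr{k} asks for a $k$-clustering with the fewest
disagreements, and \maxagr{k} asks for one with the most agreements.

The main theorem of Giotis and Guruswami~\cite{GG} is that \mindisagr{k}
has a polynomial time approximation scheme (PTAS) for each fixed $k$.
The difficulty is that the optimum can be far below $n^2$, so the
additive error $\eps n^2$ that is usual for dense problems does not
suffice. Our purpose is to give a simpler proof of this theorem.

\subsection{Previous and related work}

Approximation algorithms for correlation clustering begin with Bansal,
Blum and Chawla~\cite{BBC}. Shamir, Sharan and Tsur~\cite{SST} proved
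\mindisagr{k} NP-hard for all $k\ge2$. Charikar, Guruswami and
Wirth~\cite{CGW} proved that it becomes APX-hard if the bound on the
number of clusters is dropped.

The scheme of~\cite{GG} is randomized. It handles instances with a large
optimum by an additive approximation scheme, which needs an analysis of
its own. For the other instances it guesses the optimal clustering of a
random sample and places the remaining vertices greedily. The large
clusters so obtained are shown to be nearly correct, and the small ones
are reclustered recursively. The running time is
$n^{O(100^k/\eps^2)}$, with $9^k$ in place of $100^k$ in the journal
version. Karpinski and Schudy~\cite{KS} obtained a randomized scheme with
running time $n^2\,2^{O(k^6/\eps^2)}$. Their proof also uses an additive
scheme, a guessed sample, greedy placement, and separate treatment of
small clusters.

Our proof draws on a different line of work. Frieze and Kannan~\cite{FK}
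obtained additive guarantees for dense problems by passing to a matrix of
low rank. The algorithm closest to ours is that of Asteris, Kyrillidis,
Papailiopoulos and Dimakis~\cite{AKPD}, who use a truncated singular value
decomposition to maximize agreements on complete bipartite graphs. Their
error is an $\eps$ fraction of all the edges. Veldt, Wirth and
Gleich~\cite{VWG} express the objective of a low-rank instance through
sums of vectors over the clusters, as we do, and solve positive
semidefinite instances of constant rank exactly. They also show that one
negative eigenvalue makes the problem NP-hard, but their reduction is
from \textsc{Partition} and needs large numbers. Quadratic $0/1$ problems
of constant rank are known to be solvable in pseudo-polynomial time; see
\c{C}ela, Klinz and Meyer~\cite{CKM}. Our Lemma~\ref{lem:dp} is a routine
statement of this kind.

The two inequalities we use also have precedents. Charging the discarded
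part of the spectrum to the optimum, as in Lemma~\ref{lem:tail}, is the
idea behind dimension reduction for $k$-means~\cite{DFKVV,FSS,CEMMP}.
There the objective is $\|A-PA\|_F^2$ for a projection $P$ of rank $k$.
The calculation in Lemma~\ref{lem:transfer} is familiar from low-rank
estimation in statistics; see for example~\cite{BSW}.

\subsection{Our results}

We show that these ingredients together give a multiplicative guarantee
for \mindisagr{k}. To our knowledge this has not been observed before.
The proof, in Section~\ref{sec:min}, has no sampling, no recursion on
$k$, no additive scheme as a subroutine, and no distinction between large
and small clusters. Beyond basic linear algebra, it uses only the fact
that a symmetric matrix can be diagonalized numerically in polynomial
time.

The resulting scheme is deterministic and runs in time
$n^{O(k^2/\eps^2)}$. This improves on the bound of~\cite{GG}, although it
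is slower than the randomized scheme of~\cite{KS}. In
Section~\ref{sec:max} we note that the same algorithm is a PTAS for
\maxagr{k}.

\section{PTAS for minimizing disagreements}
\label{sec:min}

We prove the theorem of Giotis and Guruswami in the following form.

\begin{theorem}[Main]
\label{thm:main}
For all $k\ge2$ and $0<\eps\le1$, a deterministic algorithm approximates
\mindisagr{k} within a factor $1+\eps$ in time $n^{O(k^2/\eps^2)}$.
\end{theorem}

\subsection{Idea behind the proof}

For real matrices write $\langle M,M'\rangle=\sum_{v,w}M_{vw}M'_{vw}$ and
$\|M\|_F=\langle M,M\rangle^{1/2}$, and let $\|M\|_2$ be the operator
norm. Encode the instance by the symmetric $0/1$ matrix $A$ in which
$A_{vw}=1$ exactly when $v=w$ or $vw$ is a $+$ edge. Encode a
$k$-clustering $\calc=(C_1,\dots,C_k)$ by the $0/1$ matrix
$X_\calc=\sum_i\one_{C_i}\one_{C_i}^{\top}$, where $\one_{C_i}$ is the
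indicator vector of $C_i$. Then $X_\calc$ has rank at most $k$, and the
number $\disagr(\calc)$ of disagreements satisfies
\begin{equation}
\label{eq:cost}
2\,\disagr(\calc)=\|A-X_\calc\|_F^2 .
\end{equation}
So we are looking for the clustering matrix nearest to $A$. Fix an optimal
one, call it $Y$, and let $\opt$ be its number of disagreements.

We will instead find the clustering matrix $X$ nearest to an
approximation $B$ of $A$ of constant rank. The loss is at most
$\langle A-B,\,Y-X\rangle$ disagreements, and \emph{both} factors of this
product scale with $\sqrt{\opt}$. The first has operator norm a small
multiple of $\sqrt{\opt}$, because a matrix close to the rank-$k$ matrix
$Y$ has few large eigenvalues. The second has rank at most $2k$, and its
Frobenius norm is at most the sum of the distances from $X$ and $Y$ to
$A$. The loss is therefore a small multiple of $\opt$, whatever the size
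of $\opt$.

\subsection{Algorithm for $k$-clustering}

We use the following standard fact of computational linear
algebra.\footnote{See~\cite[Chapter~8]{GVL} for numerical methods. In the
Turing model, the eigenvalues and eigenspaces of a rational matrix can
even be computed exactly in polynomial time~\cite{Cai}. One then
orthogonalizes within each eigenspace and evaluates numerically.}

\begin{fact}
\label{fact:eig}
Given a symmetric $n\times n$ matrix $A$ with $0/1$ entries and a positive
integer $b$, one can deterministically compute in time
$\mathrm{poly}(n,b)$, to within $2^{-b}$, all the numbers $\lambda_j$ and
$q_j(v)$ of some decomposition
\[
A=\sum_{j=1}^n\lambda_jq_jq_j^{\top},\qquad
q_1,\dots,q_n\text{ orthonormal},\qquad
|\lambda_1|\ge\dots\ge|\lambda_n| .
\]
\end{fact}

\medskip
\noindent\emph{Algorithm} \textbf{SpectralMin}$(k,\eps)$:

\smallskip
\noindent\underline{Input}: The matrix $A$ of an instance on $n\ge2$ vertices.

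\noindent\underline{Output}: A $k$-clustering of $V$.

\begin{enumerate}
\item Set $r=\lceil300k/\eps^2\rceil$ and $N=3n^4$. If $n\le r$, try all
$k$-clusterings and return the best.

\item For $j=1,\dots,r$, use Fact~\ref{fact:eig} to find integer multiples
$\mu_j$ and $u_j(1),\dots,u_j(n)$ of $1/N$ with
\[
|\mu_j-\lambda_j|\le1/N,\qquad |u_j(v)-q_j(v)|\le1/N,\qquad |u_j(v)|\le1 .
\]
Let $B=\sum_{j=1}^r\mu_ju_ju_j^{\top}$.

\item Return a $k$-clustering $\calc$ that minimizes $\|B-X_\calc\|_F$,
found by the dynamic program of Lemma~\ref{lem:dp}.
\end{enumerate}

\subsection{Analysis of the algorithm}

Assume $n>r$, since otherwise the output is optimal. Let $X$ be the matrix
of the clustering returned in Step~3, and put
\[
x=\|A-X\|_F,\qquad y=\|A-Y\|_F .
\]
By (\ref{eq:cost}), our goal is $x^2\le(1+\eps)y^2$. We first show that
$B$ is close to $A$ in operator norm.

\begin{lemma}
\label{lem:tail}
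$\|A-B\|_2\le(y+1)/\sqrt{r-k}$.
\end{lemma}

\begin{proof}
Since $Y$ has rank at most $k$, its kernel meets the span of
$q_1,\dots,q_r$ in a subspace of dimension at least $r-k$. Choose
orthonormal vectors $z_1,\dots,z_{r-k}$ in this subspace. Then
\[
y^2\ \ge\ \sum_{i=1}^{r-k}\|(A-Y)z_i\|^2
\ =\ \sum_{i=1}^{r-k}\|Az_i\|^2\ \ge\ (r-k)\lambda_r^2 .
\]
Hence $A_r=\sum_{j\le r}\lambda_jq_jq_j^{\top}$ satisfies
$\|A-A_r\|_2=|\lambda_{r+1}|\le y/\sqrt{r-k}$.

It remains to account for the rounding. As $|\lambda_j|\le n$ and
$|q_j(v)|,|u_j(v)|\le1$, every entry of
$\lambda_jq_jq_j^{\top}-\mu_ju_ju_j^{\top}$ has absolute value at most
$(2n+1)/N\le n^{-3}$. Thus
$\|A_r-B\|_2\le\|A_r-B\|_F\le r/n^2\le1/r\le1/\sqrt{r-k}$. Adding the two
bounds proves the lemma.
\end{proof}

The next lemma says that closeness in operator norm is all we need.

\begin{lemma}
\label{lem:transfer}
$x\le y+\sqrt{8k}\,\|A-B\|_2$.
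\end{lemma}

\begin{proof}
Expanding the squares, and using $\|B-X\|_F\le\|B-Y\|_F$, we get
\[
x^2-y^2=\|B-X\|_F^2-\|B-Y\|_F^2+2\langle A-B,\,Y-X\rangle
\ \le\ 2\langle A-B,\,Y-X\rangle .
\]
The matrix $Y-X$ is symmetric and has rank at most $2k$, so
$Y-X=\sum_{i=1}^{2k}\theta_ip_ip_i^{\top}$ with orthonormal $p_i$. By
Cauchy--Schwarz,
\[
\langle A-B,\,Y-X\rangle=\sum_{i=1}^{2k}\theta_i\,p_i^{\top}(A-B)p_i
\le\|A-B\|_2\sum_{i=1}^{2k}|\theta_i|
\le\sqrt{2k}\,\|A-B\|_2\,\|Y-X\|_F .
\]
The triangle inequality gives $\|Y-X\|_F\le x+y$, and therefore
\[
x^2-y^2\le\sqrt{8k}\,\|A-B\|_2\,(x+y).
\]
If $x+y=0$ the claim is trivial. Otherwise divide by $x+y$.
\end{proof}

\begin{theorem}
\label{thm:ratio}
The clustering returned by {\rm\textbf{SpectralMin}}$(k,\eps)$ has at most
$(1+\eps)\opt$ disagreements.
\end{theorem}

\begin{proof}
We have $r-k\ge288k/\eps^2$, so the two lemmas give
$x\le y+\frac{\eps}{6}(y+1)$. Both $x^2$ and $y^2$ are integers. If $y=0$,
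then $x<1$ and so $x=0$. Otherwise $y\ge1$, so $x\le(1+\eps/3)y$ and
$x^2\le(1+\eps)y^2$.
\end{proof}

We finish with the running time.

\begin{lemma}
\label{lem:dp}
Step~3 can be carried out exactly in time $n^{O(kr)}$.
\end{lemma}

\begin{proof}
Let $u_0$ be the all-ones vector. Define the \emph{profile} of a
$k$-clustering $(C_1,\dots,C_k)$ of any subset of $V$ to be the array
\[
s_{ij}=\sum_{v\in C_i}u_j(v)\qquad(1\le i\le k,\ \ 0\le j\le r).
\]
Each $s_{ij}$ is a multiple of $1/N$ in $[-n,n]$, so there are at most
$(2nN+1)^{k(r+1)}=n^{O(kr)}$ profiles. For a $k$-clustering $\calc$ of all
of $V$, the profile determines the objective of Step~3, because
\[
\|B-X_\calc\|_F^2=\|B\|_F^2+\sum_{i=1}^k
\Bigl(s_{i0}^2-2\sum_{j=1}^r\mu_js_{ij}^2\Bigr).
\]
It is thus enough to list one clustering for each attainable profile and
return the best on the list.

Start with the list containing only $(\emptyset,\dots,\emptyset)$. For
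$t=1,\dots,n$, extend each clustering on the list by vertex $t$ in all $k$
ways, and keep one extension for each profile that arises. Placing $t$ in
part $i$ adds $(u_0(t),\dots,u_r(t))$ to row $i$ of the profile, regardless
of where the earlier vertices lie. So by induction, after round $t$ the
list represents the profile of every $k$-clustering of $\{1,\dots,t\}$.
Each round takes time $n^{O(kr)}$.
\end{proof}

The search in Step~1, when it is made, examines at most $k^r\le n^{kr}$
clusterings, and Step~2 takes time $\mathrm{poly}(n)$. The total time is
therefore $n^{O(kr)}=n^{O(k^2/\eps^2)}$. Together with
Theorem~\ref{thm:ratio}, this proves Theorem~\ref{thm:main}.

\section{PTAS for maximizing agreements}
\label{sec:max}

In~\cite{GG} the scheme for \maxagr{k} comes first and serves as a
subroutine. Here the existence of such a scheme is a consequence, though
with a larger running time than theirs.

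\begin{theorem}
For all $k\ge2$ and $0<\eps\le1$, algorithm
{\rm\textbf{SpectralMin}}$(k,\eps)$ approximates \maxagr{k} within a factor
$1-\eps$.
\end{theorem}

\begin{proof}
Let $m=\binom n2$, so that the largest possible number of agreements is
$m-\opt$. A uniformly random $2$-clustering disagrees with each edge with
probability $1/2$, and hence $\opt\le m-\opt$. By
Theorem~\ref{thm:ratio}, the output has at least
$m-(1+\eps)\opt\ge(1-\eps)(m-\opt)$ agreements.
\end{proof}

\end{document}
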